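# Nuclearity of Frobenius on integral motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for a variety over any field of characteristic $p>0$, a power of the relative Frobenius induces a nuclear morphism on its motive with integral coefficients. We neither invert $p$ nor assume resolution of singularities. The same holds for a family after stratifying the base. We deduce finiteness and generic base change up to Frobenius for integral cohomology theories.

## Introduction

Shiho [Sh] proves a version of Berthelot's conjecture for proper smooth families, and generic overconvergence for arbitrary proper families. His argument replaces a family by log smooth ones by means of alterations. The degrees of these alterations may be divisible by $p$, so the conclusion is rational. The corresponding integral finiteness problem is open already over a point; see [AC], [ESS].

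**Conjecture 0.1.** *Let $k$ be a perfect field of characteristic $p$. There is a cohomology theory for $k$-varieties with values in finitely generated $W(k)$-modules which extends log crystalline cohomology and gives rigid cohomology after inverting $p$.*

Ertl, Shiho and Sprang [ESS] construct such a theory under hypotheses on resolution of singularities. Annala, Hoyois and Iwasa [AHI] construct an integral refinement of rigid cohomology without those hypotheses, but finite generation is known for it only in the presence of good compactifications.

The property of a motive which forces finiteness is dualizability. It also underlies the approach of Ertl and Vezzani [EV] to Berthelot's conjecture; see [Qi] for an approach through stacks. Let $\mathrm{SH}(S)$ be the stable motivic category over $S$. For $f:X\to S$ separated of finite type, put $h_c(X):=f_!\mathbf 1$. If $f$ is smooth, put $M(X):=\Sigma^\infty_{\mathbb P^1}X_+$.

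**Conjecture 0.2.** *Over a perfect field, the objects $h_c(X)$ and $M(X)$ are dualizable.*

This follows from resolution of singularities; see [PS] for a report on resolution in large characteristic. It is known after inverting $p$, by Riou [Ri], who uses Gabber's alterations. Over imperfect fields it is false [AK, Example 5.16].

**We do not prove either conjecture.** We prove that Conjecture 0.2 holds up to a power of Frobenius, in every dimension and characteristic and over every field.

Call a morphism $u:A\to B$ *nuclear* if it comes from a morphism $\mathbf 1\to A^\vee\otimes B$. An object is dualizable exactly when its identity is nuclear. For an $\mathbb F_p$-scheme $S$, let $X^{(n)}$ be the base change of $X$ by the $n$-th power of the absolute Frobenius of $S$, and let $F^n:X\to X^{(n)}$ be the relative Frobenius.

**Theorem 0.3.** *Let $S$ be a Noetherian $\mathbb F_p$-scheme of finite dimension and let $X$ be a separated $S$-scheme of finite type. There exist $n\ge0$ and a finite partition of $S$ into reduced locally closed subschemes, over each of which the following hold.*

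1. *The morphism $F^{n*}:h_c(X^{(n)})\to h_c(X)$ is nuclear.*
2. *If $X$ is smooth over $S$, the morphism $F^n_*:M(X)\to M(X^{(n)})$ is nuclear.*

By the example quoted above, Frobenius cannot be removed in this generality. We obtain the following consequences.

(a) Over each stratum, a power of Frobenius kills the failure of base change for a smooth, possibly non-proper family, for all coefficients at once (Corollary 4.1).

(b) In every tensor realization with coefficients in a ring $\Lambda$, for instance $\Lambda=W_r(k)$, a power of Frobenius factors through a perfect complex (Corollary 4.2).

(c) Over a finite field, the cone of $1-\mathrm{Frobenius}$ on $h_c(X)$ is dualizable for every variety $X$ (Corollary 4.3).

We now outline the proof. In Section 1 we introduce a spectrum which contains the obstruction to nuclearity. In Section 2 we express the obstruction for $h_c(X)$ through a cdh sheaf and show that it vanishes after perfection. The geometric input is Temkin's inseparable local uniformization [Te]. In Section 3 we treat $M(X)$, by showing that modulo $p$ the perfection of a smooth variety has the cohomology of a limit of proper varieties. In Section 4 we pass to a general base.

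The method of testing a cdh sheaf on valuation rings and applying Temkin's theorem is taken from work in $K$-theory [KST], [KM]. The class of Frobenius on the Tate object, which we use in Section 3, also appears in the work of Elmanto and Khan [EK], who invert $p$.

## Convention

(1) Schemes are quasi-compact and quasi-separated. A variety is a separated scheme of finite type over a field. We write $\mathrm{Map}$ for mapping spectra, $\underline{\mathrm{Hom}}$ for internal Hom, $A^\vee:=\underline{\mathrm{Hom}}(A,\mathbf 1)$, and $A_Z$ for the pull-back of $A$ to $Z$.

(2) We use the following standard facts ([CD], [Ho, Appendix C]).

* $\mathrm{SH}(S)$ is compactly generated and its unit is compact. Tensor products and pull-backs preserve compact objects.
* For $X$ smooth over $S$ we have $\mathrm{Map}(A_X,B_X)=\mathrm{Map}(M(X)\otimes A,B)$, and pull-back to $X$ commutes with $\underline{\mathrm{Hom}}$.
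* *Continuity.* Let $S=\varprojlim S_i$ with affine transition morphisms. Every compact object over $S$ comes from a compact object over some $S_i$. For $A$ compact and $B$ arbitrary over $S_i$, we have $\mathrm{Map}(A_S,B_S)=\varinjlim_j\mathrm{Map}(A_{S_j},B_{S_j})$.
* Over Noetherian schemes of finite dimension, $f_!$ preserves compact objects and satisfies base change, localization and the projection formula. It equals $f_*$ for $f$ proper.

(3) For $A,B\in\mathrm{SH}(S)$, the presheaf $Z\mapsto\mathrm{Map}(A_Z,B_Z)$ satisfies cdh descent [Ci, Proposition 3.7].

(4) In Sections 2 and 3, $k$ is a perfect field of characteristic $p$. Then $X^{(n)}$ is defined for all $n\in\mathbb Z$, and the limit of the tower of relative Frobenius morphisms
$$\cdots\to X^{(-2)}\to X^{(-1)}\to X$$
is the perfection $X_{\rm perf}$.

## 1. Preliminaries on nuclear morphisms

**Definition 1.1.** For $A,B\in\mathrm{SH}(S)$, put
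$$T(A,B):=\mathrm{cofib}\bigl(\mathrm{Map}(\mathbf 1,A^\vee\otimes B)\to\mathrm{Map}(A,B)\bigr).$$

This spectrum is exact in each variable. A morphism $A\to B$ is nuclear if and only if its class in $\pi_0T(A,B)$ is zero. The following lemma is standard.

**Lemma 1.2.**

1. *A morphism $u:A\to B$ is nuclear if and only if there are a compact object $Q$ and morphisms $\eta:\mathbf 1\to Q\otimes B$ and $\epsilon:A\otimes Q\to\mathbf 1$ such that $u$ is the composite*
$$A\xrightarrow{\,1\otimes\eta\,}A\otimes Q\otimes B\xrightarrow{\,\epsilon\otimes1\,}B.\tag{1.1}$$
2. *Nuclear morphisms form a two-sided ideal and are preserved by pull-back.*
3. *If $T(A,A)=0$, then $A$ is dualizable.*
4. *Let $S=\varprojlim S_i$ with affine transition morphisms. A morphism of compact objects over $S_i$ which becomes nuclear over $S$ becomes nuclear over some $S_j$.*

*Proof.* Suppose that $u$ comes from $\mathbf 1\to A^\vee\otimes B$. Write $A^\vee$ as a filtered colimit of compact objects. Since $\mathbf 1$ is compact, the morphism factors through $Q\otimes B$ for one of them. The morphism $Q\to A^\vee$ gives $\epsilon$. Conversely, $\epsilon$ gives a morphism $Q\to A^\vee$, which carries $\eta$ to a lift of $u$. This proves (1).

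The ideal property follows from the functoriality of $T$, and a factorization (1.1) is preserved by pull-back. This proves (2). Assertion (3) is the usual criterion for dualizability [LMS, III.1]: a lift of $\mathrm{id}_A$ is a coevaluation. Finally, (1.1) involves only compact objects, so it descends to some $S_j$ by continuity. This proves (4). ∎

**Lemma 1.3.** *Let $k$ be a perfect field of characteristic $p$, and let $A,B\in\mathrm{SH}(k)$ with $A$ compact. Then $T(A,B)[1/p]=0$.*

*Proof.* The functors $\mathrm{Map}(\mathbf 1,-)$, $\mathrm{Map}(A,-)$ and $\underline{\mathrm{Hom}}(A,-)$ commute with filtered colimits. Hence $T(A,B)[1/p]$ is the analogous spectrum formed in $\mathrm{SH}(k)[1/p]$. In that category $A$ is dualizable, by [Ri] or [EK, Theorem 3.2.1]. ∎

## 2. Nuclearity of Frobenius (I): compact supports

We use Temkin's theorem in the following form; compare [AD].

**Theorem 2.1 (Temkin).** *A perfect valuation ring $V$ containing $k$ is the filtered union of its smooth $k$-subalgebras.*

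Indeed, let $R\subset V$ be a finitely generated subalgebra. By [Te, Theorem 1.3.2], some finite purely inseparable extension $L$ of $\mathrm{Frac}\,R$ has an affine model which dominates $\mathrm{Spec}\,R$ and is smooth at the centre of the valuation. Since $V$ is perfect, $L$ lies in $\mathrm{Frac}\,V$. A small affine neighborhood of the centre gives a smooth subalgebra of $V$ containing $R$.

Fix a compact object $A\in\mathrm{SH}(k)$. For a $k$-scheme $Z$, put
$$C_A(Z):=\mathrm{cofib}\bigl(\mathrm{Map}(\mathbf 1_Z,(A^\vee)_Z)\to\mathrm{Map}(A_Z,\mathbf 1_Z)\bigr).$$
This measures the failure of duality to commute with pull-back to $Z$.

**Proposition 2.2.** *For every $k$-scheme $Z$ of finite type, we have*
$$\varinjlim_nC_A(Z^{(-n)})=C_A(Z_{\rm perf})=0.$$

*Proof.* By the Convention, $C_A$ is a cdh sheaf, it vanishes on smooth $k$-schemes, and it sends limits with affine transition morphisms to colimits. The last property gives the first equality.

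The functor $Z\mapsto Z^{(-n)}$ is base change by an automorphism of $k$, so it preserves Nisnevich squares and abstract blow-up squares. A filtered colimit of Cartesian squares of spectra is Cartesian. Hence $D(Z):=C_A(Z_{\rm perf})$ is a cdh sheaf on $k$-schemes of finite type.

Such a sheaf is zero if its stalks at all henselian valuation rings are zero [EHIK, §2.4]. The stalk of $D$ at $V$ is
$$\varinjlim_{R\to V}C_A(\mathrm{Spec}\,R_{\rm perf})=C_A(\mathrm{Spec}\,V_{\rm perf}),$$
where $R$ runs through the finitely generated $k$-algebras mapping to $V$. The ring $V_{\rm perf}$ is a perfect valuation ring. By Theorem 2.1, the right hand side is a filtered colimit of values of $C_A$ on smooth schemes, and so it is zero. ∎

**Theorem 2.3.** *Let $X$ be a variety over $k$. For every compact $A\in\mathrm{SH}(k)$, we have*
$$\varinjlim_nT\bigl(A,h_c(X^{(-n)})\bigr)=0.\tag{2.1}$$
*In particular, $F^{n*}:h_c(X^{(n)})\to h_c(X)$ is nuclear for large $n$.*

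*Proof.* Let $g:Z\to\mathrm{Spec}\,k$ be proper. The projection formula and adjunction give
$$\mathrm{Map}(\mathbf 1,A^\vee\otimes g_*\mathbf 1)=\mathrm{Map}(\mathbf 1_Z,(A^\vee)_Z),\qquad \mathrm{Map}(A,g_*\mathbf 1)=\mathrm{Map}(A_Z,\mathbf 1_Z).$$
Thus $T(A,h_c(Z))=C_A(Z)$, functorially in the proper scheme $Z$.

Choose a compactification $\overline X$ of $X$ with closed complement $Y$. Localization gives fiber sequences
$$h_c(X^{(-n)})\to h_c(\overline X^{(-n)})\to h_c(Y^{(-n)}),$$
compatible with Frobenius. The colimit in (2.1) is therefore the fiber of $C_A(\overline X_{\rm perf})\to C_A(Y_{\rm perf})$. It vanishes by Proposition 2.2.

Now take $A=h_c(X)$. The class of the identity in $\pi_0T(A,h_c(X))$ dies at a finite stage of (2.1). This says that $F^{n*}:h_c(X)\to h_c(X^{(-n)})$ is nuclear for large $n$. Base change by the $n$-th power of the Frobenius of $k$ gives the last assertion. ∎

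## 3. Nuclearity of Frobenius (II): smooth case

The argument above uses the projection formula for proper morphisms, so it does not apply directly to $M(X)$. We show that, after perfection and modulo $p$, a smooth variety can be replaced by its proper models.

Fix $N,B\in\mathrm{SH}(k)$ with $N$ compact. For a $k$-scheme $Z$, put
$$E(Z):=\mathrm{Map}(N_Z,(B/p)_Z).$$
We write $E(R)$ for $E(\mathrm{Spec}\,R)$. The homotopy groups of $E(Z)$ are killed by $p^2$.

**Lemma 3.1.** *Let $X$ be a smooth variety over $k$ and let $U\subset X$ be a dense open subscheme. Then $E(X_{\rm perf})\to E(U_{\rm perf})$ is an equivalence.*

*Proof.* Since $k$ is perfect, $X-U$ has a finite stratification by smooth subvarieties. Removing the strata one at a time, we may assume that $Z:=X-U$ is smooth of pure codimension $c\ge1$.

The fiber of the map in question satisfies Zariski descent and Nisnevich excision in the pair $(X,Z)$. Zariski locally, $(X,Z)$ and $(Z\times\mathbb A^c,Z\times0)$ have a common Nisnevich neighborhood [MV, §3, Lemma 2.28]. So we may assume that $X=Z\times\mathbb A^c$.

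Put $\mathbb T:=M(\mathbb A^1)/M(\mathbb G_m)$. The fiber is then
$$\varinjlim_n\mathrm{Map}\bigl(M(Z^{(-n)})\otimes\mathbb T^{\otimes c}\otimes N,\;B/p\bigr).\tag{3.1}$$
The transition maps are induced by $F\otimes\theta^{\otimes c}\otimes1$, where $\theta$ is the endomorphism of $\mathbb T$ given by $t\mapsto t^p$.

Since $\mathbb T$ is invertible, we may regard $\theta$ as an endomorphism of $\mathbf 1$. By Morel's formula for power maps [Mo, Lemma 3.14], it is the image of
$$p_\epsilon=\sum_{i=0}^{p-1}\langle(-1)^i\rangle\in GW(\mathbb F_p).$$
For $p=2$ this element equals $2$. For odd $p$ it equals $p+\nu$, where $\nu$ lies in the fundamental ideal of $GW(\mathbb F_p)$, whose square is zero. In both cases $\theta^3$ is divisible by $p^2$.

Endomorphisms of $\mathbf 1$ commute with all morphisms. Hence the composite of three consecutive transition maps in (3.1) is zero on homotopy groups, and the colimit vanishes. ∎

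**Lemma 3.2.** *Let $V$ be a perfect valuation ring containing $k$, with fraction field $L$. Then $E(V)\to E(L)$ is an equivalence.*

*Proof.* By Theorem 2.1, the inclusion $V\to L$ is a filtered colimit of inclusions $R_{\rm perf}\to R[1/g]_{\rm perf}$, where $R\subset V$ is a smooth subalgebra and $g$ is a nonzero element of $R$. The assertion follows from Lemma 3.1 and continuity. ∎

**Proposition 3.3.** *Let $X$ be a smooth connected variety over $k$ with function field $K$. Then both maps in*
$$E(X_{\rm perf})\longrightarrow E(K_{\rm perf})\longleftarrow\varinjlim_YE(Y_{\rm perf})$$
*are equivalences, where $Y$ runs through the integral proper models of $K$ over $k$.*

*Proof.* The left map is an equivalence by Lemma 3.1 and continuity.

Let $\mathfrak X:=\varprojlim_YY$ be the Riemann–Zariski space of $K/k$. It is an irreducible spectral space of finite Krull dimension, whose points are the valuation rings of $K$ containing $k$. Every quasi-compact open subset $\mathfrak U$ is the inverse image of an open subset $U$ of some model. Put
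$$\mathcal E(\mathfrak U):=\varinjlim E(U_{\rm perf}),$$
where the colimit runs over these presentations.

The presheaf $\mathcal E$ satisfies Mayer–Vietoris for quasi-compact opens, so it defines a sheaf of spectra on $\mathfrak X$. Its global sections are $\varinjlim_YE(Y_{\rm perf})$. By continuity, its stalk at $V$ is $E(V_{\rm perf})$.

Let $\mathcal E'$ be the direct image of $E(K_{\rm perf})$ from the generic point. Its value on every nonempty open subset is $E(K_{\rm perf})$. By Lemma 3.2, the natural map $\mathcal E\to\mathcal E'$ is an equivalence on stalks. Sheaves on a spectral space of finite Krull dimension are hypercomplete [CM, Theorem 3.12], so this map is an equivalence. Taking global sections finishes the proof. ∎

**Theorem 3.4.** *Let $X$ be a smooth variety over $k$. For every $B\in\mathrm{SH}(k)$, we have*
$$\varinjlim_nT\bigl(M(X^{(-n)}),B\bigr)=0.\tag{3.2}$$
*In particular, $F^n_*:M(X)\to M(X^{(n)})$ is nuclear for large $n$.*

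*Proof.* We may assume that $X$ is connected, with function field $K$. For a $k$-scheme $g:Z\to\mathrm{Spec}\,k$, put $H(Z,B):=g_*g^*B$. There is a projection morphism
$$\lambda_Z:H(Z,\mathbf 1)\otimes B\to H(Z,B),$$
which is functorial in $Z$ and is an equivalence when $Z$ is proper. By continuity, $H(-,B)$ sends limits with affine transition morphisms to colimits. Hence $\lambda_{Y_{\rm perf}}$ is an equivalence for every proper $Y$.

For compact $N$ we have $\mathrm{Map}(N,H(Z,B)/p)=E(Z)$. Applying Proposition 3.3 for all such $N$, we see that
$$H(X_{\rm perf},B)\longrightarrow H(\mathrm{Spec}\,K_{\rm perf},B)\longleftarrow\varinjlim_YH(Y_{\rm perf},B)$$
are equivalences modulo $p$. The same is true with $\mathbf 1$ in place of $B$. By the functoriality of $\lambda$, it follows that $\lambda_{X_{\rm perf}}$ is an equivalence modulo $p$.

For smooth $Z$ we have $H(Z,B)=\underline{\mathrm{Hom}}(M(Z),B)$. So the colimit in (3.2) is $\mathrm{Map}(\mathbf 1,\mathrm{cofib}\,\lambda_{X_{\rm perf}})$. We have just shown that $p$ acts invertibly on it. By Lemma 1.3, it vanishes after inverting $p$. Hence it is zero.

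Taking $B=M(X)$ and following the class of the identity, we find that $F^n_*:M(X^{(-n)})\to M(X)$ is nuclear for large $n$. We conclude by base change, as in Theorem 2.3. ∎

## 4. Nuclearity of Frobenius (III): general case

*Proof of Theorem 0.3.* The argument is the same for both assertions. We say that $F^n$ is nuclear if the relevant induced morphism is nuclear. By the ideal property, this condition is preserved when $n$ increases.

First let $S=\mathrm{Spec}\,k$, where $k$ is any field of characteristic $p$. By Theorems 2.3 and 3.4, some $F^n$ becomes nuclear over the perfect closure $\varinjlim_mk^{1/p^m}$. By Lemma 1.2 (4), it becomes nuclear over some $k^{1/p^m}$.

The $p^m$-th power map identifies the inclusion $k\subset k^{1/p^m}$ with the $m$-th power of the Frobenius of $k$. Hence the relative Frobenius $X^{(m)}\to X^{(m+n)}$ is nuclear over $k$. The morphism $F^{m+n}:X\to X^{(m+n)}$ factors through it, so it is nuclear too.

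For general $S$ we use Noetherian induction. We may assume that $S$ is reduced and nonempty. Apply the case of a field at the generic point of an irreducible component. By Lemma 1.2 (4), some $F^n$ is nuclear over an open neighborhood of that point. Apply the induction hypothesis to the reduced complement, and take the largest of the finitely many exponents which occur. ∎

For a smooth morphism $f:X\to S$, a morphism $g:S'\to S$ and $B\in\mathrm{SH}(S)$, let $f':X\times_SS'\to S'$ be the projection and put
$$\Delta(X,g,B):=\mathrm{cofib}\bigl(g^*f_*f^*B\to f'_*f'^*g^*B\bigr).$$
This object is the failure of base change for the relative cohomology of $X$ with coefficients in $B$.

**Corollary 4.1.** *In Theorem 0.3, suppose that $X$ is smooth over $S$, and replace $S$ by one of the strata. Then the morphism*
$$F^{n*}:\Delta(X^{(n)},g,B)\to\Delta(X,g,B)$$
*is zero for every $g$ and every $B$.*

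*Proof.* Choose $Q,\eta,\epsilon$ as in (1.1) for $F^n_*$. They factor $F^{n*}$ as
$$\underline{\mathrm{Hom}}(M(X^{(n)}),B)\longrightarrow Q\otimes B\longrightarrow\underline{\mathrm{Hom}}(M(X),B).$$
Their pull-backs give the analogous factorization over $S'$, compatibly with the base change morphisms. So the morphism in the statement factors through the cofiber of $g^*(Q\otimes B)\to g^*Q\otimes g^*B$, which is zero. ∎

**Corollary 4.2.** *Let $X$ be a variety over a field $k$ of characteristic $p$. There exists $n$ with the following property. For every commutative ring $\Lambda$ and every symmetric monoidal functor $R$ from the compact objects of $\mathrm{SH}(k)$ to $D(\Lambda)$, the morphism*
$$R(F^{n*}):R(h_c(X^{(n)}))\to R(h_c(X))$$
*factors through a perfect complex. If $\Lambda$ is Noetherian, its image on cohomology is therefore finitely generated. For smooth $X$, the same holds for $R(F^n_*)$.*

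*Proof.* Let $u:A\to B$ be the nuclear morphism in question, written as in (1.1). The complex $R(B)$ is a filtered colimit of perfect complexes. Since $\Lambda$ is compact in $D(\Lambda)$, the morphism $R(\eta):\Lambda\to R(Q)\otimes R(B)$ factors through $R(Q)\otimes P$ for one of these perfect complexes $P$. Then $R(u)$ is the composite
$$R(A)\to R(A)\otimes R(Q)\otimes P\to P\to R(B).\qquad∎$$

**Corollary 4.3.** *Let $X$ be a variety over $\mathbb F_q$, let $\varphi$ be its $q$-th power Frobenius, and let $P\in\mathbb Z[t]$ satisfy $P(0)=1$. Then the cofiber of $P(\varphi^*)$ on $h_c(X)$ is dualizable in $\mathrm{SH}(\mathbb F_q)$. If $X$ is smooth, so is the cofiber of $P(\varphi_*)$ on $M(X)$.*

*Proof.* Let $G$ be the first cofiber, which is compact. By (2.1), every element of $\pi_*T(G,h_c(X))$ is killed by a power of $\varphi^*$. Since $P(0)=1$, the operator $P(\varphi^*)$ acts bijectively on these groups. Hence $T(G,G)=0$, and $G$ is dualizable by Lemma 1.2 (3).

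For the second cofiber $G'$, the same argument applied to $\pi_*T(M(X),G')$ and (3.2) gives $T(G',G')=0$. ∎

**Remark 4.4.** Over a perfect field, Theorems 2.3 and 3.4 show that any obstruction to Conjecture 0.2 is killed by a power of Frobenius. They do not show that it is zero. Crystalline cohomology can contain torsion on which Frobenius is nilpotent, so Conjecture 0.1 also requires a further argument.
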